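\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lb}{\lambda}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{\Large\bf Steady or Pulsed Sonication for the Amplification of\\ Misfolded Proteins: a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal control of a growth-fragmentation model for the amplification of misfolded proteins. With two compartments, the best protocol is known to follow the constant relaxed control that maximizes the Perron eigenvalue. Simulations suggested the same behavior with three. We prove that, with three compartments, this holds for all growth rates and all admissible control sets if and only if trimers break at least twice as fast as dimers. Under this condition the optimal trajectories have a turnpike property. With five or more compartments and uniform breakage, no choice of fragmentation rates has this property. Periodic protocols can improve the best constant growth rate by a factor arbitrarily close to $n-1$ in dimension $n$. They also beat all constant controls in a size-continuous model with constant growth and power-law fragmentation.
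\end{abstract}

\section{Introduction}

The agent of prion diseases is believed to be an aggregated, misfolded form of a host protein. The aggregates grow by recruiting normal proteins and multiply by breaking. Protein misfolding cyclic amplification (PMCA) \cite{Soto} reproduces both mechanisms in a test tube, in order to raise a tiny quantity of aggregates to a detectable level. It alternates incubation with bursts of ultrasound. For the design of a protocol, a basic question is whether only the average dose of ultrasound matters, or whether something is gained by delivering it with a well chosen rhythm.

\medskip

Coron, Gabriel and Shang \cite{CGS} model the experiment by the equation
\begin{equation}\label{pde}
\partial_tf+r(u(t))\,\partial_\xi(\tau(\xi)f)=u(t)\Big(\int_\xi^\infty\beta(\zeta)\kappa(\xi,\zeta)f(t,\zeta)\,d\zeta-\beta(\xi)f\Big),\qquad f(t,0)=0,
\end{equation}
for the density $f(t,\xi)$ of polymers of size $\xi$. The control $u\in[u_{\min},u_{\max}]\subset(0,\infty)$ is the intensity of sonication, and $r(u)>0$ describes its effect on polymerization. The goal is to maximize the final mass $\int\xi f(T,\xi)\,d\xi$. The version with $n$ compartments is
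\begin{equation}\label{ode}
\dot x=(uF+vG)x,\qquad x(0)=x^0>0,\qquad J=\psi x(T),\qquad\psi=(1,2,\dots,n),
\end{equation}
where $(u,v)$ belongs to the graph $\Omega$ of $r$. The entries of $G$ and $F$ that may be nonzero are
\[
G_{ii}=-\tau_i,\qquad G_{i+1,i}=\tau_i,\qquad F_{jj}=-\beta_j,\qquad F_{ij}=\kappa_{ij}\beta_j\quad(i<j).
\]
Here $\tau_n=\beta_1=0$, the other rates are positive, $\kappa_{ij}\ge0$ and $\sum_{i<j}i\kappa_{ij}=j$, so that $\psi F=0$. The kernel is \emph{uniform} if $\kappa_{ij}=2/(j-1)$. For $n=3$, this is the only kernel that describes breakage into two pieces. When all bonds break at the same rate, as in \cite{Masel}, the kernel is uniform and $\beta_j=(j-1)\beta_2$.

As in \cite{CGS}, we relax the problem and let $(u,v)$ be any measurable function with values in $\U:=Conv(\Omega)$. Relaxation does not change the supremum of $J$, and it guarantees an optimal control. A constant relaxed control represents a steady sonication, or an infinitely fast alternation of several intensities. We call $r$ \emph{admissible} if it is continuous and positive, and
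\begin{equation}\label{adm}
r\text{ is nonincreasing},\qquad\text{or}\qquad r\text{ is convex and }r(u)/u\text{ is decreasing}.
\end{equation}
The first class is the biologically natural one. The second contains the setting of \cite[Section 3]{CGS}.

\medskip

It is proved in \cite{CGS} that the constant control maximizing the Perron eigenvalue over $\U$ satisfies the maximality condition of Pontryagin's principle in every dimension. For $n=2$ and large $T$, it is also proved there that the optimal control equals this constant except near $t=0$ and $t=T$. The case $n=3$ is left open. For $n=3$ and $r\equiv1$, Calvez and Gabriel \cite{CG} showed that an optimal growth rate exists and observed numerically that it equals the best Perron eigenvalue. Calvez, Gabriel and Gaubert \cite{CGG} characterized this rate by a nonlinear eigenproblem in any dimension and gave further numerical evidence for the equality when $n=3$. Singular extremals of the model are studied in \cite{Chyba}, and optimality conditions for a related nonlinear equation are derived in \cite{Sartor}.

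Positivity alone cannot give the equality. For general matrices with nonnegative off-diagonal entries, it holds in dimension two \cite{GSM,CGG} and fails in dimension three \cite{FMC}. Periodic forcing is also known to increase growth in some age-structured models \cite{CGL}.

We show that the answer depends on a sharp threshold. \emph{For $n=3$ and the uniform kernel, the best constant control gives the optimal growth rate, for all $\tau_1,\tau_2$ and all admissible $r$, if and only if $\beta_3\ge2\beta_2$.} The law of identical bonds lies exactly at the threshold, and for this law the property is lost at $n=4$. For $n\ge5$ and the uniform kernel, it is lost whatever the fragmentation rates.

\medskip

Section~\ref{s:eig} compares Perron and Floquet eigenvalues and states the results in which periodic protocols win. Section~\ref{s:relax} reduces the optimal control problem to an inequality for periodic trajectories. Section~\ref{s:three} proves this inequality in dimension three, which gives our main result (Theorem~\ref{th:main}) and the classification just described (Corollary~\ref{co:class}). The results of Section~\ref{s:eig} are proved in the Appendix.

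\section{Eigenvalue problems}\label{s:eig}

For $u,v>0$, the matrix $uF+vG$ is irreducible with nonnegative off-diagonal entries. We write $\lb_P(u,v)>0$ for its Perron eigenvalue and $X(u,v)>0$ for the eigenvector with $\psi X=1$. The function $\lb_P$ is smooth and homogeneous of degree one. For a $T$-periodic control, the Perron--Frobenius theorem applied to the monodromy matrix gives a Floquet eigenvalue $\lb_F$ and a positive \emph{Floquet solution}, with $x(t+T)=e^{\lb_FT}x(t)$. Let $J^*(T)$ be the optimal value of \eqref{ode}, and set
\[
\bar\lb:=\max_\U\lb_P,\qquad\Lambda:=\limsup_{T\to\infty}\frac{\log J^*(T)}T .
\]
Clearly $\bar\lb\le\sup\lb_F\le\Lambda$. We say that $F$ has the \emph{Perron property} if $\Lambda=\bar\lb$ for all growth rates $\tau_i$ and all admissible $r$.

The oscillations found in \cite{CGS} come from the nonconvexity of $\Omega$, and they are already accounted for in $\bar\lb$. The following theorem shows that oscillations of finite frequency can do better still. We denote the golden ratio by $\varphi=(1+\sqrt5)/2$.

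\begin{theorem}\label{th:fail}
Let $n\ge3$. In each of the following cases there are growth rates, an admissible affine function $r$ and a periodic control such that $\lb_F>\bar\lb$:
\begin{itemize}
\item[(a)] the kernel is arbitrary, and either $\beta_j\ne(j-1)\beta_2$ for some $3\le j<n$, or $\beta_n<(n-1)\beta_2$;
\item[(b)] $n\ge4$, the kernel is uniform and $\beta_4<6\beta_2$.
\end{itemize}
One can take $r\equiv1$ if $\beta_3<\varphi\beta_2$, and also in case (b) if $\beta_4<3\varphi\beta_2$.
\end{theorem}

Thus the equality observed in \cite{CG} fails for some coefficients of the model considered there. The inequality $\lb_F>\bar\lb$ survives small perturbations of the data. In particular, $r$ can be made strictly convex without moving the endpoints of its graph.

The advantage of a periodic protocol can be large.

\begin{theorem}\label{th:gain}
Let $n\ge3$ and $\eps>0$, with the uniform kernel and $r\equiv1$. There are rates $\tau_i,\beta_j$, bounds $u_{\min},u_{\max}$ and a periodic control taking only these two values such that
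\[
\lb_F>n-1-\eps\qquad\text{and}\qquad\sup_{u>0}\lb_P(u,1)\le1+\eps .
\]
\end{theorem}

The rates $\beta_j$ in that example decrease with size. However, the phenomenon is not an artefact of unusual rates or of the discretization. Consider \eqref{pde} with constant growth, a power-law fragmentation rate and breakage at the midpoint:
\begin{equation}\label{mitosis}
\partial_tf+v\,\partial_\xi f=u\big(4(2\xi)^\gamma f(t,2\xi)-\xi^\gamma f(t,\xi)\big),\qquad f(t,0)=0 .
\end{equation}

\begin{theorem}\label{th:pde}
For every large enough $\gamma$ there are a decreasing affine function $r$, a periodic control with one sonication phase and one incubation phase per period, and numbers $\lb_c<\lb_p$ with the following property. For every nonzero, nonnegative, compactly supported $f(0,\cdot)\in L^1$, the mass $\int\xi f(T,\xi)\,d\xi$ is $O(e^{\lb_cT})$ under each constant control in $\U$. Under the periodic control it is at least a positive multiple of $e^{\lb_pT}$.
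\end{theorem}

\section{Relaxed control and the turnpike property}\label{s:relax}

Write $\hat x=x/\psi x$ and $\X:=\{X(u,v):(u,v)\in\U,\ \lb_P(u,v)=\bar\lb\}$. By irreducibility, the entries of the propagator of \eqref{ode} over a unit time lie between two positive constants that do not depend on the control. This has two consequences. First, all normalized Floquet solutions stay in one compact subset $\K$ of the open simplex $\{x>0,\ \psi x=1\}$. Second, by Birkhoff's contraction theorem \cite{Birkhoff}, any two normalized positive solutions driven by the same control are at distance at most $Ce^{-t/C}$, with $C$ independent of the control.

We shall establish the following dissipation inequality, where $|\cdot|$ denotes Lebesgue measure.

\medskip\noindent{\bf (D)} \emph{For every $\eps>0$ there is $\delta>0$ such that, for all $T>0$ and all $T$-periodic controls in $\U$, the Floquet solution satisfies}
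\[
\lb_FT\le\bar\lb T-\delta\,\big|\{t\in[0,T]:\dist(\hat x(t),\X)>\eps\}\big| .
\]

\begin{proposition}\label{pr:turnpike}
Assume {\rm(D)} and fix $x^0>0$. The following statements hold with constants independent of $T$.
\begin{itemize}
\item[(i)] $C^{-1}e^{\bar\lb T}\le J^*(T)\le Ce^{\bar\lb T}$, and the lower bound is achieved by a constant control.
\item[(ii)] For every $\eps>0$, every optimal trajectory satisfies $|\{t\in[0,T]:\dist(\hat x(t),\X)>\eps\}|\le C_\eps$.
\item[(iii)] If $\lb_P$ has a unique maximizer $(\bar u,\bar v)$ in $\U$, the mean values over $[0,T]$ of the optimal controls tend to $(\bar u,\bar v)$ as $T\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The lower bound follows from $x^0\ge C^{-1}\bar X$ for some $\bar X\in\X$. Extend an optimal control periodically, and let $\tilde x$ be the Floquet solution with $\psi\tilde x(0)=1$. Since $\tilde x(0)\in\K$, we have $x^0\le C\tilde x(0)$, hence $J^*(T)\le Ce^{\lb_FT}$. Together with (D) and the lower bound, this proves (i), and it proves (ii) for $\tilde x$. The contraction estimate transfers (ii) to the optimal trajectory.

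For (iii), set $A=uF+vG$ and average the identities $\frac d{dt}\hat x=A\hat x-(\psi A\hat x)\hat x$ and $\frac d{dt}\log\psi x=\psi A\hat x$ over $[0,T]$. By (i) and (ii), any limit point $(u,v)\in\U$ of the mean controls satisfies $(uF+vG)\bar X=\bar\lb\bar X$. It is therefore the maximizer.
\end{proof}

Statement (ii) is a turnpike property; see \cite{TZ} for this notion.

\section{Dimension $n=3$}\label{s:three}

\begin{theorem}\label{th:main}
Let $n=3$, with the uniform kernel and $\beta_3\ge2\beta_2$. For all $\tau_1,\tau_2>0$ and all admissible $r$, inequality {\rm(D)} holds, and so do the conclusions of Proposition~\ref{pr:turnpike}. In particular $\Lambda=\bar\lb$, and no protocol beats the best constant relaxed control by more than a factor independent of $T$. If $r$ is nonincreasing, this constant control is unique.
\end{theorem}

The theorem covers the three-compartment example simulated in \cite{CGS}, where $\beta_3=2\beta_2$ and $\tau_2=10\tau_1$.

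\begin{corollary}\label{co:class}
Let the kernel be uniform and $n\ne4$. Then $F$ has the Perron property if and only if
\[
n=2,\qquad\text{or}\qquad n=3\ \text{ and }\ \beta_3\ge2\beta_2 .
\]
For $n=4$ the property fails, except possibly when $\beta_3=2\beta_2$ and $\beta_4\ge6\beta_2$.
\end{corollary}

\begin{proof}
The case $n=2$ is known \cite{GSM,CGG}. The cases $n=3$ and $n=4$ follow from Theorems~\ref{th:fail} and~\ref{th:main}. For $n\ge5$, case (a) of Theorem~\ref{th:fail} applies if $\beta_4\neq3\beta_2$, and case (b) applies if $\beta_4=3\beta_2$.
\end{proof}

We turn to the proof of Theorem~\ref{th:main}. Rescaling $u$ and $v$, we may assume that $\beta_2=\tau_1=1$. With $\rho=\beta_3\ge2$ and $\tau=\tau_2$,
\[
F=\begin{pmatrix}0&2&\rho\\0&-1&\rho\\0&0&-\rho\end{pmatrix},\qquad
G=\begin{pmatrix}-1&0&0\\1&-\tau&0\\0&\tau&0\end{pmatrix}.
\]
The characteristic polynomial of $uF+vG$ is
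\begin{equation}\label{P}
P(\lb,u,v)=(\lb+v)\big[(\lb+u)(\lb+\rho u)+\tau v\lb\big]-uv\big[2(\lb+\rho u)+\rho\tau v\big].
\end{equation}
For $u,v>0$, its constant term is negative and its other coefficients are positive. Hence it increases on $\lb>0$, and $\lb_P$ is its only positive root.

\begin{lemma}\label{lm:tangent}
Let $(a,b)=\nabla\lb_P(\bar u,\bar v)$ for some $\bar u,\bar v>0$. Then $b>0$, and also $a>0$ if $\tau\le2$. Whenever $a\ge0$, we have $\lb_P(u,v)\le au+bv$ for all $u,v>0$, with equality only if $u/v=\bar u/\bar v$.
\end{lemma}

\begin{proof}
Testing the eigenvalue equation against $(1,1,1)$ gives $\lb_P<\rho u$. Testing against $\psi$ gives $\lb_P<v$ if $\tau\le2$. The signs of $b=-\partial_vP/\partial_\lb P$ and $a=-\partial_uP/\partial_\lb P$ now follow from
\begin{align*}
P-v\partial_vP&=\lb^3+(1+\rho)u\lb^2+\rho u^2\lb+\tau v^2(\rho u-\lb),\\
P-u\partial_uP&=\lb^3+(1+\tau)v\lb^2+\tau v^2\lb+\rho u^2(v-\lb).
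\end{align*}
The cubic form $P(au+bv,u,v)$ vanishes at $(\bar u,\bar v)$ together with its gradient. Evaluating it on the axes, we find that it equals
\[
(u/\bar u-v/\bar v)^2\big[\bar u^2a(a+1)(a+\rho)\,u+\bar v^2b(b+1)(b+\tau)\,v\big].
\]
For $a\ge0$ this is positive off the ray through $(\bar u,\bar v)$, which proves the last assertion.
\end{proof}

We use the first integral of one of the two vector fields as a coordinate, in the spirit of Goh's transformation \cite{Goh}. Write the system as $\dot x=(u'D+v'E)x$, where $(D,E,u',v')$ is either $(F,G,u,v)$ or $(G,F,v,u)$. Let $\chi_1,\chi_2,\chi_3$ be linear coordinates, positive for $x>0$, in which $D=-\mathrm{diag}(\nu_1,\nu_2,\nu_3)$ with $0=\nu_1<\nu_2<\nu_3$. Set
\[
\ell_i=\frac{(E\chi)_i}{\chi_i},\qquad z=\nu_2\log\frac{\chi_3}{\chi_1}-\nu_3\log\frac{\chi_2}{\chi_1},\qquad\Gamma=\nu_2(\ell_3-\ell_1)-\nu_3(\ell_2-\ell_1).
\]
These are functions of $\hat x$. We call the level sets of $z$ \emph{leaves}. We have $\frac d{dt}\log\chi_i=v'\ell_i-u'\nu_i$ and $\dot z=v'\Gamma$. Therefore a Floquet solution satisfies, for every continuous function $h$,
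\begin{equation}\label{closed}
\int_0^Tv'\ell_i\,dt=\lb_FT+\nu_i\int_0^Tu'\,dt,\qquad\int_0^Tv'\,h(z)\,\Gamma\,dt=0 .
\end{equation}

Our main choice is $D=F$, $\nu=(0,1,\rho)$ and
\[
\chi=(\psi x,\ x_2+cx_3,\ x_3),\qquad c=\frac\rho{\rho-1}\in(1,2].
\]
Then $G\chi=(x_1+\tau x_2,\ x_1+(c-1)\tau x_2,\ \tau x_2)$, and the matrix of $G$ in these coordinates is
\begin{equation}\label{EG}
E=\begin{pmatrix}1&\tau-2&-B_1\\1&(c-1)\tau-2&-B_2\\0&\tau&-c\tau\end{pmatrix},\qquad
\begin{aligned}B_1&=c\tau+3-2c,\\B_2&=c(c-1)\tau+3-2c.\end{aligned}
\end{equation}
Note that $B_2\le B_1$, because $\rho\ge2$.

\subsection{The case $\tau_2\le2\tau_1$}

If $B_1\ge0$, we use the coordinates above. If $B_1<0$, that is $\rho\tau<3-\rho$, then $\rho<3$ and $\rho\tau<1$. In this case we take $D=G$, $\nu=(0,\tau,1)$ and
\[
\chi=(x_1+x_2+x_3,\ x_2+ex_1,\ x_1),\qquad e=\frac1{1-\tau}.
\]
Then $F\chi=(x_2+\rho x_3,\ (2e-1)x_2+(1+e)\rho x_3,\ 2x_2+\rho x_3)$, and the matrix of $F$ is
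\begin{equation}\label{EF}
E=\begin{pmatrix}\rho&1-\rho&-B_3\\\rho(1+e)&2e-1-\rho(1+e)&-B_4\\\rho&2-\rho&-B_3-e\end{pmatrix},\qquad
\begin{aligned}B_3&=e(1-\rho\tau)>0,\\B_4&=B_3-(\rho-2)e(e-1)\le B_3.\end{aligned}
\end{equation}
In both cases the functions $\ell_i$ are positive. Also $\ell_1<E_{11}$, since $\tau\le2$ in the first case and $\rho>1$ in the second. We parametrize each leaf by $s=-\nu_2^{-1}\log(\chi_2/\chi_1)$.

A probability measure $m$ on $\K$ is called \emph{balanced} if it is carried by one leaf and $\int\Gamma\,dm=0$. For such a measure there are numbers $\hat\lb>0$ and $\hat w$ such that
\[
\hat\ell_i:=\int\ell_i\,dm=\hat\lb+\nu_i\hat w,\qquad i=1,2,3 .
\]
Put $(\hat u,\hat v)=(\hat w,1)$ if $D=F$, and $(\hat u,\hat v)=(1,\hat w)$ if $D=G$. The next lemma says that spreading along a leaf costs growth.

\begin{lemma}\label{lm:balanced}
There is $\delta_0>0$ such that every balanced measure satisfies $\hat w>0$ and
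\[
\hat\lb\le\lb_P(\hat u,\hat v)-\delta_0\Var_m(s).
\]
\end{lemma}

\begin{proof}
Up to scaling, the points of the leaf are $\chi=e^{sD}\chi^0$ for a fixed $\chi^0>0$. Let $L(t)=\int e^{ts}dm$ and $\hat E_{ij}=L(\nu_i-\nu_j)E_{ij}$. Then $(\hat E\chi^0)_i=\hat\ell_i\chi^0_i$, so that $\det(\hat\lb-\hat wD-\hat E)=0$. We compare this determinant with $P(\hat\lb,\hat u,\hat v)=\det(\hat\lb-\hat wD-E)$. The two matrices have the same diagonal $d_i=\hat\ell_i-E_{ii}$, and expansion gives
\begin{equation}\label{det}
P(\hat\lb,\hat u,\hat v)=\sum_{i<j}(k_{ij}-1)E_{ij}E_{ji}\,d_l+(k_+-1)E_{12}E_{23}E_{31}+(k_--1)E_{13}E_{32}E_{21}.
\end{equation}
Here $\{i,j,l\}=\{1,2,3\}$ and
\[
k_{ij}=L(\nu_i-\nu_j)L(\nu_j-\nu_i),\qquad k_\pm=L(\mp\nu_2)\,L(\mp(\nu_3-\nu_2))\,L(\pm\nu_3).
\]
By Chebyshev's association inequality, $L(t)L(t')\le L(t+t')$ when $tt'\ge0$, and the reverse inequality holds when $tt'\le0$. Hence
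\[
1\le k_{12},k_{23}\le k_\pm\le k_{13}.
\]
Moreover
\[
k_{12}-1=\iint\big(\cosh\nu_2(s-s')-1\big)\,dm\,dm\ge\nu_2^2\Var_m(s).
\]

Consider \eqref{EG} with $B_1\ge0$. Then $d_1=\hat\lb-1<0$ and $d_3>c\tau$. Using $B_2\le B_1$, we get from \eqref{det}
\begin{align*}
-P&=(k_{12}-1)(2-\tau)d_3+(k_{23}-1)\tau B_2d_1+(k_--1)\tau B_1\\
&\ge(k_{12}-1)\big[(2-\tau)c\tau+\tau B_1\hat\lb\big].
\end{align*}
The bracket has a positive lower bound, because $\hat\lb\ge\min_\K\ell_1$ and $B_1=3$ when $\tau=2$.

Consider now \eqref{EF}. Then $-\rho<d_1<0$, $d_2>\rho(1+e)-2e+1$, $d_3>1$, and
\begin{align*}
-P={}&(k_{12}-1)\rho(\rho-1)(1+e)d_3+\rho B_3\big[(k_{13}-1)d_2-(k_--1)(\rho-2)(1+e)\big]\\
&-B_4\big[(k_+-1)\rho(\rho-1)-(k_{23}-1)(\rho-2)|d_1|\big].
\end{align*}
The first bracket is at least $3(k_{13}-1)$. The second lies between $0$ and $(k_{13}-1)\rho(\rho-1)$. Since $B_4\le B_3$ and $B_3>0$, the last two terms add up to at least $\rho B_3(4-\rho)(k_{13}-1)\ge0$.

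In both cases we have obtained $P(\hat\lb,\hat u,\hat v)\le-\delta_1\Var_m(s)$ for a fixed $\delta_1>0$. Suppose that $\hat w\le0$. If $D=F$, the numbers $\hat\lb+\hat w=\hat\ell_2$ and $\hat\lb+\rho\hat w=\hat\ell_3$ are positive. If $D=G$, then $\hat\lb+\hat w=\hat\ell_3>0$, so $|\hat w|<\hat\lb$, and $\rho\tau<1$. Either way both brackets in \eqref{P} are positive and $P>0$, a contradiction. So $\hat w>0$. Finally, $P$ increases on $\lb>0$, and its derivative is bounded on the bounded set of values that occur. The lemma follows.
\end{proof}

\begin{proposition}\label{pr:concave}
If $\tau\le2$, then $\lb_P$ has a unique maximizer in $\U$, and {\rm(D)} holds.
\end{proposition}

\begin{proof}
Let $(\bar u,\bar v)$ be a maximizer, $\bar X=X(\bar u,\bar v)$ and $(a,b)=\nabla\lb_P(\bar u,\bar v)$. The convexity of $\U$ and Euler's identity give $au+bv\le\bar\lb$ on $\U$. Uniqueness then follows from Lemma~\ref{lm:tangent}. For a balanced measure, the two lemmas give
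\begin{equation}\label{gap}
g(m):=a\hat u+b\hat v-\hat\lb\ \ge\ \delta_0\Var_m(s)+\big(a\hat u+b\hat v-\lb_P(\hat u,\hat v)\big),
\end{equation}
and the last term is nonnegative.

We claim that for each $\eps>0$ there is $\delta>0$ with $g(m)\ge\delta\,m\{|x-\bar X|>\eps\}$ for all balanced $m$. Otherwise there are balanced measures with $g(m_j)<j^{-1}m_j\{|x-\bar X|>\eps\}$. Their variances tend to zero, so a subsequence converges to the Dirac mass at some $x\in\K$. In the limit, $(\hat wD+E)x=\hat\lb x$ with $\hat w\ge0$ and $\hat\lb>0$. As $E$ has no positive eigenvalue, $\hat w>0$. Then \eqref{gap} and Lemma~\ref{lm:tangent} give $x=\bar X$. Since $(s,z)$ are coordinates on the simplex, the Bienaym\'e--Chebyshev inequality yields, for large $j$,
\[
m_j\{|x-\bar X|>\eps\}\le C\Var_{m_j}(s)\le C\delta_0^{-1}g(m_j).
\]
This is a contradiction, and the claim is proved.

Now take a Floquet solution. Let $M$ be the image under $\hat x$ of the measure $v'\,dt$ on $[0,T]$, and disintegrate it with respect to $z$ as $M=\int m_z\,d\bar M(z)$. By the second identity in \eqref{closed}, almost every $m_z$ is balanced. By the first, $\int\hat\lb\,d\bar M=\lb_FT$ and $\int\hat w\,d\bar M=\int_0^Tu'\,dt$. Therefore
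\[
\int_0^T(au+bv)\,dt-\lb_FT=\int g(m_z)\,d\bar M\ge\delta\,M\{|x-\bar X|>\eps\}.
\]
Since $v'$ is bounded below, this gives (D).
\end{proof}

\subsection{The case $\tau_2>2\tau_1$}

This is the case in which too much sonication reduces growth \cite{CG}. The function $\lb_P$ is no longer concave, and the bounds on the control must be used. Our argument is a pointwise form of the planar method based on Green's theorem \cite{HL}.

We work with \eqref{EG}, where now $B_1\ge B_2>2(c-1)^2+1>0$. In the variables $y=\chi_2/\chi_1$ and $q=\chi_3/\chi_2$, we have $z=\log q-(\rho-1)\log y$ and
\[
\ell_1=1+(\tau-2)y-B_1yq,\qquad\ell_2=\frac1y+(c-1)\tau-2-B_2q,\qquad\ell_3=\frac\tau q-c\tau .
\]
Also
\begin{equation}\label{Gamma}
\Gamma=\ell_3-\rho\ell_2+(\rho-1)\ell_1=\tau x_2\Big(\frac{x_2}{\chi_2\chi_3}+\frac{\rho-1}{\chi_1}\Big)-x_1\Big(\frac\rho{\chi_2}-\frac{\rho-1}{\chi_1}\Big).
\end{equation}
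We consider these formulas on the rectangle $\mathcal Q=(0,c/3)\times(0,1/c]$, and we write $\lb(w)=\lb_P(w,1)$.

\begin{lemma}\label{lm:curve}
There is a smooth increasing function $q_*:(0,c/3)\to(0,1/c)$ with the following properties.
\begin{itemize}
\item[(a)] On $\mathcal Q$ we have $\Gamma=(q_*(y)-q)S$, where
\[
S=\frac{\tau}{q\,q_*(y)}-\rho B_2+(\rho-1)B_1y>0 .
\]
\item[(b)] The graph of $q_*$ is the curve of Perron vectors $X(w,1)$, $w>0$. The parameter $w=w(y)$ is a decreasing function of $y$, and $w+\lb(w)$ is an increasing function of $w$.
\item[(c)] The function $z_*(y)=\log q_*(y)-(\rho-1)\log y$ is decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For fixed $y$, the function $q\Gamma$ is a polynomial in $q$ of degree at most two, equal to $\tau$ at $q=0$. At $q=1/c$ we have $x_2=0$ and $x_1=\chi_1(1-3y/c)>0$, so it is negative there by \eqref{Gamma}. Hence it has exactly one root $q_*(y)$ in $(0,1/c)$, and this root is simple. Subtracting $\Gamma(y,q_*)$ from $\Gamma(y,q)$ gives the formula for $S$. Moreover $q_*'>0$, because
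\[
\partial_y\Gamma=\rho y^{-2}+(\rho-1)(\tau-2-B_1q)>9\rho/c^2-3(\rho-1)/c>0 .
\]

(b) On the graph, $x_2,x_3>0$, and \eqref{Gamma} gives $x_1>0$. The relation $\Gamma=0$ means that $(wF+G)x=\ell_1x$ with $w=\ell_2-\ell_1$. The first row of this system shows that $w>0$, so $x$ is a Perron vector. Conversely, the first two rows show that every Perron vector satisfies
\[
(\lb+2)x_1=(\lb+\tau+3w)x_2 .
\]
Thus $x_1>x_2$, and $c\chi_1-3\chi_2=cx_1+(2c-3)x_2>0$. So $y<c/3$ and the vector lies on the graph. The function $w(y)$ is continuous and injective, and it tends to $+\infty$ as $y\to0$; it is therefore decreasing. Finally, $w+\lb(w)=\ell_2(y,q_*(y))$ is decreasing in $y$.

(c) The derivative of $\Gamma$ along the vector field $Fx$ is $-y\partial_y\Gamma-(\rho-1)q\partial_q\Gamma$. On the graph, it is positive exactly when $yq_*'/q_*<\rho-1$, which is what we must prove. Since $z$ is a first integral of this field, the derivative also equals $p(GF-FG)x$, where $p=dz(x)$.

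On the graph we have $pFx=pGx=0$. Since
\[
pF=\big(0,\ 2p_1-p_2,\ \rho(p_1+p_2-p_3)\big),\qquad pG=\big(p_2-p_1,\ \tau(p_3-p_2),\ 0\big),
\]
we can write $pF=\alpha\rho\,(0,x_3,-x_2)$ and $pG=\alpha'\tau\,(-x_2,x_1,0)$. Here $\alpha>0$, because $2p_1-p_2=\rho/\chi_2$. The identity $(2p_1-p_2)+(p_2-p_1)=(p_1+p_2-p_3)+(p_3-p_2)$ gives $\alpha(x_2+\rho x_3)=\alpha'(x_1+\tau x_2)$. So $p(GF-FG)x$ has the sign of
\[
N=\tau(x_2+\rho x_3)\big[x_1(\rho x_3-x_2)-x_2(2x_2+\rho x_3)\big]+\rho(x_1+\tau x_2)\big[\tau x_2(x_2+x_3)-x_1x_3\big].
\]
By \eqref{Gamma}, the equation of the graph is $R=0$, where
\[
R=\chi_1\chi_2\chi_3\Gamma=\tau x_2\big[x_1x_2+(2x_2+\rho x_3)(x_2+x_3)\big]-x_1x_3\big[\rho x_1+(\rho+1)x_2+2\rho x_3\big].
\]
Normalize $x=((1+k)m,m,1)$, where $m>0$, and $k>0$ by the proof of (b). Put $\sigma=\tau-2>0$ and $\Delta=k(2\rho+m)-3m$. Expansion gives the two identities
\begin{align}
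R/m&=(3+k)m(\tau m-\rho k)+\sigma\big((\rho+2)m+\rho\big)-\Delta,\label{R}\\
(N-R)/m&=(\rho+1)\Delta+\sigma\big(\rho^2k-\rho-2m+\tau\rho m^2+\sigma\rho m\big)+\tau(\rho-2)(3+k)m^2.\label{N}
\end{align}
We have $2\rho k\le\Delta+3m$ and $\tau>2$. Hence \eqref{R} with $R=0$ gives
\[
\big(2+(3+k)m\big)\Delta\ge2\sigma(2+4m).
\]
So $\Delta>0$, and $\Delta\ge2\sigma$ if $k\le1$. Since $\tau\rho m^2-2m\ge-\frac14$, identity \eqref{N} gives
\[
N/m\ge(\rho+1)\Delta+\sigma\big(\rho^2k-\rho-\tfrac14\big).
\]
This is positive both for $k\le1$ and for $k>1$.
\end{proof}

The next lemma turns the bounds on the control into bounds on the state.

\begin{lemma}\label{lm:range}
Let a periodic control satisfy $0<w_-\le u/v\le w_+$, and define $y_\pm$ by $w(y_\pm)=w_\mp$. Then its Floquet solution satisfies $y\in[y_-,y_+]$ and $z\in z_*([y_-,y_+])$ at all times.
\end{lemma}

\begin{proof}
Let $\eta=yq$, $W_1=\ell_2-\ell_1$ and $W_2=(\ell_3-\ell_1)/\rho$. Both $W_1$ and $W_2$ equal $w(y)$ on the graph of $q_*$, and
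\[
\dot y=y\,(vW_1-u),\qquad\dot\eta=\rho\eta\,(vW_2-u),\qquad\dot z=v\Gamma .
\]
So $W_1\ge w_-$ at a maximum of $y$ along the orbit, and $W_1\le w_+$ at a minimum. The same holds for $W_2$ and $\eta$. At an extremum of $z$ we have $\Gamma=0$.

First we check that the orbit lies in $\mathcal Q$. If $x>0$ and $y\ge c/3$, then $cx_1\le(3-2c)x_2$, so $c<3/2$ and
\[
\chi_2W_1=(1-y)x_1+(c-1-y)\tau x_2\le\frac{3-2c}3\Big(\frac{3-c}c-\tau\Big)x_2<0 .
\]
This cannot happen at a maximum of $y$. Next, in the variables $(y,\eta)$,
\[
\rho W_2=\tau y/\eta-c\tau-1-(\tau-2)y+B_1\eta .
\]
On $\mathcal Q$ this function increases with $y$, since $\eta<1$. It decreases with $\eta$, since $\tau y/\eta^2>3c\tau>B_1$.

Let $(y_1,q_1)$ be a point of the orbit where $y$ is maximal, and suppose that $w(y_1)<w_-$. As $W_1(y_1,q_1)\ge w_-$, we have $q_1\ne q_*(y_1)$.

If $q_1<q_*(y_1)$, then $\min z<z_*(y_1)$. But the minimum of $z$ is attained on the graph, at some $y\le y_1$. This contradicts Lemma~\ref{lm:curve}(c).

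If $q_1>q_*(y_1)$, a point where $\eta$ is maximal satisfies $y\le y_1$ and $\eta>y_1q_*(y_1)$. Increase $y$ to $y_1$, then decrease $\eta$ to $y_1q_*(y_1)$. This path stays in $\mathcal Q$ and $W_2$ increases along it. So $W_2<w(y_1)<w_-$ at the maximum of $\eta$, which is again a contradiction.

Hence $y\le y_+$. Reversing the inequalities gives $y\ge y_-$. The bounds on $z$ follow because its extrema lie on the graph.
\end{proof}

\begin{proposition}\label{pr:convex}
Let $\tau>2$, $a\ge-1$, $b>0$ and $I=[w_-,w_+]\subset(0,\infty)$. Assume that
\begin{itemize}
\item $u/v\in I$ and $au+bv\le\bar\lb$ for all $(u,v)\in\U$;
\item $\lb(w)\le aw+b$ on $I$, with equality only if $X(w,1)\in\X$.
\end{itemize}
Then {\rm(D)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:range}, normalized Floquet solutions stay in the compact set $\mathcal R$ of points of $\K$ with $y\in[y_-,y_+]$ and $z\in z_*([y_-,y_+])$. Put
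\[
K=(1+a)\ell_1-a\ell_2,\qquad A(y)=(1+a)B_1y-aB_2,\qquad H=\frac{\max(A(y),0)}{S}.
\]
Then
\[
K(y,q)=\lb(w(y))-aw(y)+(q_*(y)-q)A(y).
\]
If $A(y)>0$, this gives $K-\Gamma H=\lb(w(y))-aw(y)\le b$ on $\mathcal R$. If $A(y)\le0$, then $a>0$, $(1+a)y\le a$ and $H=0$. In that case $K$ is nondecreasing in $q$, so
\[
K\le K(y,1/c)=(1-3y/c)(1+a-a/y)\le0<b .
\]
Thus $K-\Gamma H\le b$ on $\mathcal R$, with equality only if $A(y)>0$ and $X(w(y),1)\in\X$.

Along a leaf, $q$ is proportional to $y^{\rho-1}$. Since $q_*$ increases, we have in $\mathcal Q$
\[
y\frac{dS}{dy}\le(\rho-1)\Big(B_1y-\frac\tau{qq_*}\Big)<(\rho-1)\Big(\frac{cB_1}3-c^2\tau\Big)<0 .
\]
As $A$ is nondecreasing, $H$ is nondecreasing in $y$ along the leaf, and it is increasing where it is positive.

By Lemma~\ref{lm:curve}, the leaf through a point of $\mathcal R$ meets the graph at exactly one point, of abscissa $\hat y=z_*^{-1}(z)$, and $\Gamma$ has the sign of $\hat y-y$. Let $h(z)$ be the value of $H$ at this intersection. Then $\Gamma\,(h(z)-H)\ge0$, and the inequality is strict if $A(y)>0$ and $y\ne\hat y$. Consequently the continuous function
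\[
\Theta=b-K+h(z)\Gamma=(b-K+\Gamma H)+\Gamma\,(h(z)-H)
\]
is nonnegative on $\mathcal R$, and it can vanish only on $\X$. By \eqref{closed},
\[
\int_0^Tv\,\Theta\,dt=\int_0^T(au+bv)\,dt-\lb_FT\le(\bar\lb-\lb_F)T .
\]
Inequality (D) follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:concave} we may assume that $\tau>2$. Let $I=[w_-,w_+]$ be the range of $u/v$ on $\U$. We produce a pair $(a,b)$ to which Proposition~\ref{pr:convex} applies.

Suppose that $r$ is nonincreasing, and let $(\bar u,\bar v)$ be a maximizer. If $\partial_u\lb_P(\bar u,\bar v)\ge0$, take $(a,b)=\nabla\lb_P(\bar u,\bar v)$ and use Lemma~\ref{lm:tangent}. If $\partial_u\lb_P(\bar u,\bar v)<0$, recall that $\partial_v\lb_P>0$. The first order condition then forces $(\bar u,\bar v)=(u_{\min},r(u_{\min}))$, so $\bar u/\bar v=w_-$. The function $\lb$ is decreasing on $[w_-,\infty)$. Indeed, a first zero of $\lb'$ in this interval would be a global maximum by Lemma~\ref{lm:tangent}, which is absurd. We take $(a,b)=(0,\lb(w_-))$. In both situations $\lb(w)=aw+b$ for only one $w\in I$, so the maximizer is unique.

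Suppose that $r$ is convex and $r(u)/u$ is decreasing. Then $\U$ lies below the chord joining the endpoints of $\Omega$. This chord belongs to $\U$, and $u/v$ ranges over $I$ on it. Its equation is $au+bv=\bar\lb$ for some $b>0$. All the assumptions of Proposition~\ref{pr:convex} hold, except possibly $a\ge-1$. If $a<-1$, then $\lb(w)-aw$ is increasing by Lemma~\ref{lm:curve}(b), so the maximizer has ratio $w_+$. We then replace $(a,b)$ by $(-1,\lb(w_+)+w_+)$. On $I$, the new line lies below the old one and above $\lb$, and it touches $\lb$ only at $w_+$.
\end{proof}

\section{Conclusion and perspectives}

For three compartments with $\beta_3\ge2\beta_2$, the rule proposed in \cite{CGS} is justified. One maximizes the Perron eigenvalue over the convex hull of the control set, and one realizes the maximizer by a steady sonication or by a fast alternation. Below this threshold, and in higher dimension, the rule can fail. The duration of the cycles is then a parameter that has to be optimized.

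Several questions remain open. The classification leaves out the family $n=4$, $\beta_3=2\beta_2$, $\beta_4\ge6\beta_2$. If one considers only nonincreasing functions $r$, our results for $n=3$ do not decide the range $\varphi\le\beta_3/\beta_2<2$. We have not computed the initial and final arcs of the optimal control for $n=3$. Finally, our counterexamples use particular growth rates, and it would be useful to know on which side the rates measured for prion strains lie.

\section*{Appendix}
\appendix

\section{Floquet eigenvalue under strong sonication}

As in \cite{CGS,CG}, we compute a second variation with respect to periodic perturbations; this frequency test goes back to \cite{BFG}. It becomes explicit in a regime of strong sonication and nearly linear growth. We allow a general mass vector, because this is needed for case (b) of Theorem~\ref{th:fail}. Time averages are denoted by $\langle\cdot\rangle$.

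\begin{lemma}\label{lm:limit}
Let $F$ be upper triangular, with nonnegative off-diagonal entries and diagonal $(0,-\beta_2,\dots,-\beta_n)$, where $\beta_j>0$. Assume that $\psi F=0$ for a vector with $1=\psi_1<\dots<\psi_n$. Let $2\le k<n$ be such that $\beta_j=(j-1)\beta_2$ for $2\le j\le k$, and put $\rho=\beta_{k+1}/\beta_2$. Suppose that $\rho<k$, or that $\rho>k$ and $k+1<n$. Then $\lb_F>\bar\lb$ for some growth rates, some admissible affine $r$ and some periodic control. If $k=2$ and $\rho<\varphi$, one can take $r\equiv1$.
\end{lemma}

\begin{proof}
We may assume that $\beta_2=1$.

\emph{First step: a limit problem.} Let $\sigma=\mathrm{sign}(\rho-k)$, and choose $\mu$ strictly between
\[
\tbinom{k+1}2\qquad\text{and}\qquad\tbinom{k+1}2+(\rho-k)(\rho+1).
\]
If $k=2$ and $\rho<\varphi$, these numbers are $3$ and $\rho^2-\rho+1<2$, and we choose $\mu=2$. For a positive periodic function $U(s)$, let $(Y,Z)$ be the periodic solution of
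\[
Y'=1-UY,\qquad Z'=\rho\,(Y^{k-1}-UZ),
\]
and set $\mathcal L[U]=\sigma\langle Z-\mu Y\rangle$. For constant $U$ this equals $L(U)=\sigma(U^{-k}-\mu U^{-1})$, and $L''(1)<0$.

Now let $U=1+\eta\cos\omega s$. The terms of order $\eta$ in $Y$ and $Z$ are the real parts of
\[
-\frac{e^{i\omega s}}{1+i\omega}\qquad\text{and}\qquad-\frac{\rho(k+i\omega)\,e^{i\omega s}}{(1+i\omega)(\rho+i\omega)} .
\]
We insert them in the identities $\langle UY\rangle=1$ and $\langle UZ\rangle=\langle Y^{k-1}\rangle$. With $\theta=\eta^2/(2+2\omega^2)$, we obtain, up to $O(\eta^3)$,
\[
\langle Y\rangle=1+\theta,\qquad\langle Y^{k-1}\rangle=1+\tbinom k2\theta,\qquad
\langle Z\rangle=1+\Big[\tbinom{k+1}2+\frac{(\rho-k)(\rho+1)\,\omega^2}{\rho^2+\omega^2}\Big]\theta .
\]
By the choice of $\mu$, we can fix $\omega$ large and then $\eta$ small so that
\begin{equation}\label{win}
\mathcal L[1+\eta\cos\omega s]>L(1)\qquad\text{and}\qquad L\text{ is concave on }[1-\eta,1+\eta].
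\end{equation}

\emph{Second step: back to the model.} Put $e_j=\tau_j(\psi_{j+1}-\psi_j)-\psi_j$ for $j<n$, and $e_n=-\psi_n$. Then
\begin{equation}\label{mass}
\frac d{dt}\log\psi x=v\Big(1+\sum_je_j\frac{x_j}{\psi x}\Big).
\end{equation}
Choosing $\tau_j>0$ amounts to choosing $e_j>-\psi_j$. By the assumption on $\rho$, we can fix $e_{k+1}$ with sign $\sigma$. The rates with index larger than $k+1$ are fixed arbitrarily. Let $c_j=\prod_{i<j}\tau_i/\beta_{i+1}$ be computed with $e_1=\dots=e_k=0$, and let $C=|e_{k+1}|c_{k+1}$. For small $\eps>0$ we keep these values of the $e_j$, except that $e_2=-\sigma\mu C\eps^{k-1}/c_2$. We take
\[
r(u)=1-C\eps^kL'(1)(\eps u-1),\qquad\frac{1-\eta}\eps\le u\le\frac{1+\eta}\eps .
\]
This function is admissible for small $\eps$. It is identically $1$ when $k=\mu=2$.

Use the control $u(t)=U(t/\eps)/\eps$, $v=r(u)$, and the variables $s=t/\eps$, $y_j=\eps^{1-j}x_j$. The system becomes
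\[
y_i'=\sum_j\big(U\eps^{j-i}F_{ij}+v\,\eps^{j-i+1}G_{ij}\big)y_j ,
\]
which is smooth in $\eps$ up to $\eps=0$. At $\eps=0$ it reads $y_1'=0$, $y_j'=\tau_{j-1}y_{j-1}-\beta_jUy_j$. Its dominant Floquet multiplier is then $1$ and is simple. The corresponding periodic solution has $y_j=c_jY^{j-1}$ for $j\le k$, and $y_{k+1}=c_{k+1}Z$. For small $\eps$, the suitably normalized Floquet solution is therefore within $O(\eps)$ of this one over a period. Averaging \eqref{mass} gives
\[
\lb_F=1+C\eps^k\big(\mathcal L[U]-L'(1)\langle U-1\rangle\big)+O(\eps^{k+1}).
\]
This holds for $U=1+\eta\cos\omega s$, and uniformly for constant $U\in[1-\eta,1+\eta]$. By concavity, $\bar\lb=1+C\eps^kL(1)+O(\eps^{k+1})$. We conclude by \eqref{win}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Case (a), and the assertion for $\beta_3<\varphi\beta_2$, follow from Lemma~\ref{lm:limit}, where $k+1\ge3$ is the first index with $\beta_{k+1}\ne k\beta_2$.

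For (b), suppose first that $n=4$. We merge the last two compartments by letting $\tau_3\to\infty$. Let $\pi x=(x_1,x_2,x_3+x_4)$, let $G'$ be the $3\times3$ growth matrix with rates $\tau_1,\tau_2$, and let
\[
F'=\begin{pmatrix}0&2\beta_2&2\beta_4/3\\0&-\beta_2&2\beta_4/3\\0&0&-\beta_4/3\end{pmatrix},\qquad\text{so that}\quad(1,2,6)F'=0 .
\]
Lemma~\ref{lm:limit} applies to $F'$ with $k=2$ and $\rho=\beta_4/(3\beta_2)<2$. It provides $\tau_1,\tau_2,r$ and a $T$-periodic control that beats all constants for $(F',G')$, with $r\equiv1$ if $\beta_4<3\varphi\beta_2$.

The solutions of the four-dimensional system satisfy
\[
\frac d{dt}\pi x=(uF'+vG')\pi x+O(x_3).
\]
On $[0,T]$, the quantity $\|x\|_1$ is at most $C\|x(0)\|_1$, with $C$ independent of $\tau_3$. Integrating the equation for $x_3$ then gives $\int_0^Tx_3\,dt\le C'\|x(0)\|_1/\tau_3$. Let $\varrho$ and $\phi>0$ be the Perron root and a left Perron vector of the reduced propagator at time $T$. By Duhamel's formula,
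\[
\phi\,\pi x(T)=\big(\varrho+O(1/\tau_3)\big)\,\phi\,\pi x(0)\qquad\text{for all }x(0)\ge0 .
\]
Hence the spectral radius of the full propagator is $\varrho+O(1/\tau_3)$. This holds for the periodic control, and uniformly for the constant ones. So $\lb_F>\bar\lb$ for large $\tau_3$.

If $n>4$, first set $\tau_j=0$ for $j\ge4$. The system is then block triangular, and the block of indices $j\ge5$ has only negative exponents. So $\lb_F$ and $\bar\lb$ are those of the four-dimensional system. By continuity, the strict inequality persists for small positive $\tau_4,\dots,\tau_{n-1}$.
\end{proof}

\section{Size of the gain}

\begin{proof}[Proof of Theorem~\ref{th:gain}]
Apply $u_{\min}$ during a time $T$, and then $u_{\max}$ during a time $u_{\max}^{-1/2}$. Let $\mathbf e=(1,0,\dots,0)^T$, so that $e^{sF}\to\mathbf e\psi$ as $s\to\infty$. As $u_{\min}\to0$ and $u_{\max}\to\infty$, the monodromy matrix tends to $\mathbf e\psi e^{TG}$. Hence, whatever the rates $\beta_j$,
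\begin{equation}\label{reset}
\lb_F\to T^{-1}\log\big(\psi e^{TG}\mathbf e\big).
\end{equation}
Let $\tau_1=1$. As $\tau_2,\dots,\tau_{n-1}\to\infty$, we have $\psi e^{TG}\mathbf e\to e^{-T}+n(1-e^{-T})$. We can thus fix $T$ small and these rates large so that the limit in \eqref{reset} exceeds $n-1-\eps$.

Now take $\beta_j=K^{-j}$ for $j\ge2$, with $K=(1+1/\eps)\max_i\tau_i$. Given $u>0$, let $k\ge2$ be the least index such that $u\beta_j\le1$ for all $j>k$. Then $u\beta_j>K$ for $2\le j<k$. Define $p_j=(1+\eps)\min(j,k)-\eps$ and $A=uF+G$. Using $\sum_i\kappa_{ij}=2$, we find
\[
(pA)_1=(1+\eps)p_1,\qquad(pA)_j\le(1+\eps)\tau_j-\eps K\le0\quad(2\le j<k),
\]
\[
(pA)_k\le0,\qquad(pA)_j\le u\beta_jp_j\le p_j\quad(j>k).
\]
So $pA\le(1+\eps)p$, and $\lb_P(u,1)\le1+\eps$. It remains to choose $u_{\min}$ small and $u_{\max}$ large.
\end{proof}

Formula \eqref{reset} also gives an example that can be checked by hand. Let $n=3$, $\beta_2=\beta_3=\tau_1=1$, $\tau_2=3$ and $r\equiv1$. Then
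\[
P(\lb,u,1)=(\lb-1)u^2+(2\lb^2-3)u+\lb(\lb+1)(\lb+3).
\]
At $\lb=1.025$ the discriminant in $u$ is negative, so $\lb_P<1.025$ for all $u$. On the other hand, $\psi e^{TG}\mathbf e=3-\frac52e^{-T}+\frac12e^{-3T}$, and for $T=1/8$ the limit in \eqref{reset} exceeds $1.029$.

\section{The size-continuous model}

\begin{proof}[Proof of Theorem~\ref{th:pde}]
The support of the solution stays bounded on bounded time intervals, so the fragmentation term acts as a bounded operator on $L^1$. The solution is the sum of its Duhamel series, whose terms are nonnegative and indexed by the number of splittings. For $p\in C^1$,
\[
\frac d{dt}\int pf\,d\xi=\int\Big(vp'(\xi)+u\,\xi^\gamma\big(2p(\xi/2)-p(\xi)\big)\Big)f\,d\xi .
\]
In particular the mass is nondecreasing.

\emph{First step: constant controls.} Let $\gamma\geq1$, $\lb_0=2\log(2+4/\gamma)$ and
\[
g(\xi)=1-2(\gamma+1)\int_0^\xi s^\gamma(1-s)_+\,ds,\qquad p(\xi)=e^{\lb_0\xi}g(\xi).
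\]
The function $g$ takes its values in $[g_\infty,1]$, where $g_\infty=\gamma/(\gamma+2)=2e^{-\lb_0/2}$. By convexity of the exponential,
\[
2e^{-\lb_0\xi/2}g(\xi/2)-g(\xi)\le g_\infty\big(e^{\lb_0(1-\xi)/2}-1\big)\le2(1-\xi)_+ .
\]
It follows that $p'+(\gamma+1)\xi^\gamma(2p(\xi/2)-p(\xi))\le\lb_0p$. For a constant control $(u,v)$ we use the scaling of \cite{CDG}, and test against $p(\xi/l)$ with $l^{\gamma+1}=(\gamma+1)v/u$. The growth rate of the mass is then at most
\[
\lb_0v/l=\lb_0\Big(\frac u{\gamma+1}\Big)^{\frac1{\gamma+1}}v^{\frac\gamma{\gamma+1}} .
\]
Let $k=\log\gamma$ and
\[
r(u)=\frac{\gamma+1-u/k}{2\gamma},\qquad u_{\min}=\eta^2,\qquad u_{\max}=k(\gamma+1)-\eta^2,
\]
where $\eta>0$ is small. By the arithmetic-geometric mean inequality, the above bound is maximal on the graph of $r$ at $(u,v)=(k,1/2)$. Its value there is
\[
\lb_c=\log\Big(2+\frac4\gamma\Big)\Big(\frac{2k}{\gamma+1}\Big)^{\frac1{\gamma+1}}=\log2-\big(\log2+o(1)\big)\frac{\log\gamma}\gamma\qquad(\gamma\to\infty).
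\]

\emph{Second step: pulses.} Apply $u_{\max}$ during a time $1/(\gamma+1)$ and then $u_{\min}$ during a time $\gamma/(\gamma+1)$. Repeat this with period one. Consider the term of the Duhamel series with one splitting during the pulse and none during the incubation. It sends the size $\xi$ to sizes $(\xi+1)/2+O(\eta^2)$, with positive weight. For small $\eta$, it therefore maps $W=[1-\eta,1+\eta]$ into itself, and it brings any bounded set into $W$ after finitely many periods. As $\eta\to0$, its total weight converges, uniformly for $\xi\in W$, to
\[
\mathcal N=2\int_0^ke^{-s}e^{-(k-s)2^{-\gamma}}\,ds\ge2(1-e^{-k})\,e^{-k2^{-\gamma}} .
\]
Thus $\log\mathcal N\ge\log2-O(1/\gamma)$, which exceeds $\lb_c$ for large $\gamma$. Fix such a $\gamma$, then $\lb_p\in(\lb_c,\log\mathcal N)$, and then $\eta$ small. The quantity $\int_Wf(j,\xi)\,d\xi$ is positive for large integers $j$, and it is multiplied by at least $e^{\lb_p}$ in each period. Since the mass is nondecreasing, the theorem follows.
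\end{proof}

\end{document}
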